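\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dqc}{\mathcal{D}_{\mathrm{QCoh}}}
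\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{R\Gamma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title[Finiteness for adequately proper morphisms]{Finiteness theorems for adequately proper morphisms of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f\colon X\to Y$ be a finite type morphism of algebraic stacks that is proper, or that has affine diagonal and a proper adequate moduli space. For a perfect complex $P$ on $X$, we prove that $Rf_*(P\otimes-)$ preserves relative pseudo-coherence after every base change if and only if $P$ is compact relative to $Y$. We also prove that $Rf_*$ itself preserves relative pseudo-coherence whenever $f$ has affine stabilizers and a proper good moduli space, and that this fails for non-affine stabilizers. This removes the hypotheses on characteristics and diagonals from the theorems of Hall and Li on proper morphisms and good moduli spaces.
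\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon X\to Y$ be a morphism between schemes locally of finite type over a base $S$. Illusie conjectured that if $f$ is proper, then $Rf_*$ preserves the complexes that are pseudo-coherent relative to $S$ \cite[Conjecture 2.1]{Ill}. We call these complexes \emph{$S$-pseudo-coherent}. Illusie treated projective morphisms, and Kiehl \cite{Kie} treated the case $Y=S$.

Hall and Li \cite{HL} recently proved the conjecture, and gave three versions of it for algebraic stacks. They show that $S$-pseudo-coherence is preserved
\begin{itemize}
\item by $Rf_*$, if $f$ is proper and tame \cite[Theorem 1.1]{HL};
\item by $Rf_*$, if $f$ has affine diagonal and a proper good moduli space, and one of the conditions (FC), (PC), (N) holds \cite[Theorem 1.3]{HL};
\item by $Rf_*(P\otimes-)$, if $f$ is proper with finite diagonal and $P$ is $Y$-compact \cite[Theorem 1.4]{HL}.
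\end{itemize}
The three conditions ask, respectively, for finitely many characteristics, for closed points of positive characteristic, and for nice stabilizers at closed points. A complex is \emph{$Y$-compact} if it becomes compact on $X\times_Y\Spec A$ for every smooth $\Spec A\to Y$.

We extend all three statements. Call a finite type morphism of algebraic stacks \emph{elementary} if it is
\begin{enumerate}[label=\normalfont(\alph*)]
\item proper; or
\item universally closed and adequately affine, with affine diagonal; or
\item universally closed and cohomologically affine, with affine relative stabilizers.
\end{enumerate}
Call a morphism \emph{adequately proper} if, smooth-locally on its target, it is a finite composition of elementary morphisms. Every proper morphism is adequately proper, whatever its stabilizers. So is every finite type morphism with affine diagonal and a proper adequate moduli space \cite{Alp14}.

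\begin{theorem}\label{T:main}
Let $f\colon X\to Y$ be an adequately proper morphism between algebraic stacks locally of finite type over an algebraic stack $S$, and let $P$ be a perfect complex on $X$.
\begin{enumerate}
\item If $P$ is $Y$-compact, then $Rf_*(P\otimes-)$ preserves $S$-pseudo-coherent complexes.
\item Conversely, suppose that this conclusion holds, with $S=Y'$, after every base change $Y'\to Y$ to an affine scheme. Then $P$ is $Y$-compact.
\end{enumerate}
\end{theorem}

Since $Y$-compactness is stable under base change, the theorem determines exactly which perfect twists satisfy Illusie's statement universally. The condition can be checked on fibers (Proposition \ref{P:fibers}).

\begin{corollary}\label{C:perfect}
If $f\colon X\to Y$ is adequately proper and perfect, then $Rf_*$ sends $Y$-compact complexes to perfect complexes.
\end{corollary}

For good moduli spaces no twist is needed. Here the conditions (FC), (PC), (N) and the affineness of the diagonal can all be dropped.

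\begin{theorem}\label{T:gms}
Let $f\colon X\to Y$ be a morphism between algebraic stacks locally of finite type over an algebraic stack $S$. Suppose that $f=g\circ\pi$, where $\pi$ is a relative good moduli space with affine relative stabilizers and $g$ is proper and tame. Then $Rf_*$ preserves $S$-pseudo-coherent complexes.
\end{theorem}

Without affine stabilizers this is false, even over $\mathbf{C}[[t]]$ and even with a compact twist (Example \ref{E:tate}). One case is left open: we do not know whether affine stabilizers would suffice in (b).

For proper morphisms we can also treat one complex at a time. The only obstructions to Illusie's statement are unboundedness and the failure of base change.

\begin{theorem}\label{T:wild}
Let $X$ be a proper algebraic stack over a ring $A$, and let $M\in\Dqc(X)$ be $A$-pseudo-coherent. The following are equivalent.
\begin{enumerate}
\item For every $A$-algebra $A'$, the complex $\RG(X,M\otimes^L_AA')$ is pseudo-coherent over $A'$.
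\item The complex $\RG(X,M)$ is bounded above, and for every $A$-algebra $A'$ the map $\RG(X,M)\otimes^L_AA'\to\RG(X,M\otimes^L_AA')$ is an equivalence.
\end{enumerate}
\end{theorem}

\subsection{Methods}
The proofs in \cite{HL} descend the stack, together with a compact object, to a noetherian base and then use derived base change. We keep their use of derived base change. Compactness, however, does not descend. For example, $\Orb$ is compact on $B\GL_{2,\mathbf{Q}}$, but $B\GL_{2,\Z[1/N]}$ has no non-zero compact object (Lemma \ref{L:poor}). We get around this in two ways.

First, Nakayama's lemma shows that bounds on cohomological dimension are needed only on fibers, and only along the support of the complex (Theorem \ref{T:core}). One consequence is the following; in \cite[Theorem 1.5]{HL}, the twist has to come from a compact object of the noetherian model.

\begin{theorem}\label{T:model}
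Let $X_0$ be an algebraic stack of finite type over a noetherian ring $A_0$ such that $\HH^i(X_0,F)$ is a finite $A_0$-module for all $i$ and all coherent $F$. Let $A$ be an $A_0$-algebra, let $X$ be a closed substack of $(X_0)_A$, and let $P\in\Dqc(X)$ be compact. Then $\RG(X,P\otimes M)$ is pseudo-coherent for every $A$-pseudo-coherent $M$.
\end{theorem}

Second, pseudo-coherence of $\RG(X,M)$ does not descend along wild covers, but a weaker property does: the functor $N\mapsto\RG(X,M\otimes_AN)$ preserves products. This implies pseudo-coherence as soon as $M$ is bounded above and $\RG(X,M\otimes-)$ preserves coproducts. The resulting statement (Theorem \ref{T:safe}) involves no compact objects and is stable under composition.

\subsection{Related results}
The closest earlier work is \cite{HL}. Over noetherian bases, cohomological properness is studied in \cite{HLP}, and its descent along covers in \cite{AHL}; Lemma \ref{L:descent} plays the part of that descent here. Commutation with products is a classical test for finiteness, and it is used for the cohomology of stacks in \cite{Hall}. The word ``safe'' is borrowed from the analogous notion for D-modules in \cite{DG}. Lemma \ref{L:poor} extends the vanishing of compact objects on $B\Ga$ from \cite{HNR}; see also \cite{Ste}. Lemma \ref{L:gerbes} adapts the stratification argument of \cite{DG,HR}. Our covers come from the local structure theorems of \cite{AHR,AHHR}, which are applied to compact generation for the same class of stabilizers in \cite[Theorem 1.12]{AHHR}.

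\subsection{Organization of the article}
Safe complexes are introduced in \S\ref{S:safe}, and \S\ref{S:fibers} gives the fiberwise criterion for compactness. The two methods above occupy \S\ref{S:core} and \S\ref{S:products}. We construct covers in \S\ref{S:covers} and prove the theorems of the introduction in \S\ref{S:proofs}.

\subsection{Conventions}
We use \cite{Stacks} for algebraic stacks and for $t$-pseudo-coherence, and \cite[\S3, Appendix B]{HL} for derived stacks. Stacks are classical unless called derived, and stacks of finite type over a ring are assumed quasi-separated. We abbreviate ``quasi-compact and quasi-separated'' to qcqs. We write $X_{A'}$ for classical base change and $\G_x$ for a residual gerbe.

Cohomologically affine and adequately affine morphisms are as in \cite{AHR}, so they are qcqs and stable under base change. A stack is \emph{fundamental} if it has the form $[\Spec B/\GL_n]$, and \emph{linearly fundamental} if it is also cohomologically affine. Linearly reductive groups are affine.

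The category $\Dqc(X)$ is a stable $\infty$-category, indexed cohomologically. Tensor products of complexes are derived, and pullbacks of a perfect complex keep its name. For qcqs derived stacks we use three facts without comment.
\begin{itemize}
\item $\Dqc(X)$ is left complete \cite[Lemma B.7]{HL}.
\item Cohomology commutes with filtered colimits of uniformly bounded below complexes \cite[Example B.12]{HL}.
\item Pushforward along a representable morphism preserves coproducts and satisfies the projection formula and derived base change \cite[Example 4.5, Proposition 4.7]{HL}.
\end{itemize}

We write $\Supp M$ for the union of the supports of the cohomology sheaves of $M$. It need not be closed. If $M$ is relatively pseudo-coherent, then its top cohomology is locally finitely generated. By Nakayama's lemma, $\Supp\tau^{\geq n}M$ is therefore closed, and consists of the points $x\colon\Spec k\to X$ with $\tau^{\geq n}Lx^*M\neq0$.

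\section{Safety}\label{S:safe}
\begin{definition}
Let $X$ be a qcqs derived algebraic stack. An object $M\in\Dqc(X)$ is \emph{safe} if $\RG(X,M\otimes-)$ preserves small coproducts, and hence all small colimits. If $X\to Y$ is a qcqs morphism of algebraic stacks, then $M$ is \emph{$Y$-safe} if its derived pullback to $X\times_Y\Spec A$ is safe for every $\Spec A\to Y$.
\end{definition}

\begin{lemma}\label{L:safe}
Let $M\in\Dqc(X)$ be safe.
\begin{enumerate}
\item\label{L:safe:pull} If $u\colon X'\to X$ is qcqs and representable and $E\in\Dqc(X')$, then $Lu^*M\otimes E$ is safe.
\item\label{L:safe:proj} If $X$ lies over a ring $A$ and $N\in\D(A)$, then $\RG(X,M)\otimes_AN\simeq\RG(X,M\otimes_AN)$.
\item\label{L:safe:bound} Let $E_n\in\Dqc(X)$ satisfy $M\otimes E_n\in\Dqc^{\leq-n}(X)$ for $n\geq0$. For each $i$, we have $\HH^i(X,M\otimes E_n)=0$ for $n\gg0$. In particular, if $M$ is bounded above, then so is $\RG(X,M)$.
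\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{L:safe:pull}, use $\RG(X',Lu^*M\otimes E\otimes-)\simeq\RG(X,M\otimes Ru_*(E\otimes-))$. In \ref{L:safe:proj}, both sides preserve colimits in $N$ and they agree for $N=A$.

For \ref{L:safe:bound}, left completeness gives $\bigoplus_nM\otimes E_n\simeq\prod_nM\otimes E_n$. Hence the map from the sum of the groups $\HH^i(X,M\otimes E_n)$ to their product is bijective, so almost all of them vanish. For the last claim, take the $E_n$ to be shifts of $\Orb_X$.
\end{proof}

\begin{example}\label{E:compact-safe}
A perfect complex is safe if and only if it is compact \cite[Lemma 4.1(ii)]{HL}. Moreover, $Y$-compact complexes are perfect and stable under base change \cite[Proposition 4.7, Corollary 4.8]{HL}. By Lemma \ref{L:safe}\ref{L:safe:pull}, if $P$ is $Y$-compact, then $P\otimes E$ is $Y$-safe for every $E$.

For instance, let $G\to Y$ be an abelian scheme of positive relative dimension and let $u\colon Y\to BG$ be the presentation. Then $BG\to Y$ is proper with non-finite diagonal, and $Ru_*\Orb_Y$ is $Y$-compact by the projection formula.
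\end{example}

\begin{lemma}\label{L:relative}
Let $g\colon X\to X'$ be a qcqs morphism of algebraic stacks.
\begin{enumerate}
\item If $M$ is $X'$-safe, then the value of $Rg_*M$ on a smooth chart $\Spec A\to X'$ is $\RG(X\times_{X'}\Spec A,M)$. Moreover, $Rg_*M\otimes N\simeq Rg_*(M\otimes Lg^*N)$ for all $N\in\Dqc(X')$.
\item If $X'$ is qcqs and $M$ is safe, then $M$ is $X'$-safe and $Rg_*M$ is safe.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{L:safe}\ref{L:safe:proj}, the complexes $\RG(X\times_{X'}\Spec A,M)$ are compatible with smooth maps of charts. They therefore define an object of $\Dqc(X')=\varprojlim\D(A)$, and it has the universal property of $Rg_*M$. The same applies to $M\otimes Lg^*N$. So the projection formula can be checked on charts, where it is Lemma \ref{L:safe}\ref{L:safe:proj}.

In (ii), $M$ is $X'$-safe by Lemma \ref{L:safe}\ref{L:safe:pull}. Then (i) gives $\RG(X',Rg_*M\otimes-)\simeq\RG(X,M\otimes Lg^*(-))$.
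\end{proof}

Following \cite{HNR}, call a point \emph{poor} if it has positive characteristic and its geometric stabilizer contains $\Ga$. An affine algebraic group $G$ over an algebraically closed field contains no $\Ga$ exactly when $G^0_{\mathrm{red}}$ is a torus.

\begin{lemma}\label{L:poor}
Let $X$ be of finite type over a ring $A$. If $M$ is safe and $A$-pseudo-coherent, then $\Supp M$ contains no poor point.
\end{lemma}
\begin{proof}
Suppose it does, and pull $M$ back along the resulting representable morphism $B\mathbf{G}_{a,k}\to X$, where $k$ has characteristic $p$. After a shift, we obtain a safe $E\in\Dqc^{\leq0}(B\Ga)$ such that $\mathcal{H}^0(E)$ is non-zero and finite-dimensional. Since $\Ga$ is unipotent, there is a map $\epsilon\colon E\to k$ that is surjective on $\mathcal{H}^0$.

Let $R$ be the regular representation. Then $\RG(B\Ga,-\otimes R)$ is the forgetful functor, so some class in $\HH^0(B\Ga,E\otimes R)$ is sent by $\epsilon$ to $1\in R$. By safety, this class comes from $E\otimes V$ for a finite-dimensional subrepresentation $V\subseteq R$ containing $1$. The inclusion $\iota\colon k\to V$ thus factors through $E\otimes V$, which is safe and bounded above. By Lemma \ref{L:safe}\ref{L:safe:bound}, $\HH^n(B\Ga,\iota)=0$ for $n\gg0$.

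On the other hand, a representation of $\Ga$ is a vector space with commuting operators $u_0,u_1,\dots$ such that $u_i^p=0$ and each vector is killed by almost all $u_i$. Choose $r$ with $u_rV=0$ and put $\Lambda=k[u_r]/(u_r^p)$. Restriction to $\Lambda$ is exact, and it has an exact section that lets the other $u_i$ act by zero. Hence $\HH^n(B\Ga,k)\to\Ext^n_\Lambda(k,k)$ is surjective, and the target is non-zero for all $n\geq0$. As $\iota$ splits over $\Lambda$, it follows that $\HH^n(B\Ga,\iota)\neq0$ for all $n\geq 0$. This is a contradiction.
\end{proof}

\section{Compactness on fibers}\label{S:fibers}
We first record the approximation that we need.

\begin{lemma}\label{L:approx}
Let $X$ be of finite type over a ring $A$ and let $P$ be perfect on $X$. There are a finitely generated subring $A_0\subseteq A$, a stack $X_0$ of finite type over $A_0$, a closed immersion $X\hookrightarrow(X_0)_A$, and a perfect complex on $X_0$ that pulls back to $P$. If $X$ is proper, then we may also assume that $X_0$ admits a proper surjection from a projective $A_0$-scheme.
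\end{lemma}
\begin{proof}
By \cite[Corollary C]{Ryd23}, $X=\varprojlim X^\mu$, where the $X^\mu$ are finitely presented over $A$ and the transition maps are closed immersions. The diagonals of $X$ and of the later $X^\mu$ are base changes of the diagonal of a fixed one. So if $X$ is separated, then $X^\mu$ is separated for large $\mu$. Descending $X^\mu$ \cite[Appendix B]{Ryd15}, we get a closed immersion $X\hookrightarrow(X_1)_A$. Here $X_1$ is of finite type over a finitely generated subring $A_1$, and is separated if $X$ is.

Let $A_\lambda$ run over the finitely generated $A_1$-subalgebras of $A$, and let $X_\lambda$ be the schematic image of $X$ in $(X_1)_{A_\lambda}$. Then $X=\varprojlim X_\lambda$ with affine transition maps, so $P$ descends to some $X_\lambda$. This is standard for affine schemes. The general case follows by finite descent as in \cite[Lemma B.15, Theorem B.16]{HL}, because perfect complexes of a fixed tor-amplitude have uniformly truncated mapping spaces.

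If $X$ is proper, choose a proper surjection $Z_1\to X_1$ from a quasi-projective $A_1$-scheme \cite[Theorem 1.1]{Ols}, and a projective closure $\overline Z_1$. The scheme $Z=Z_1\times_{X_1}X$ is proper over $A$, so it is closed in $(\overline Z_1)_A$. It is therefore the limit of its schematic images $Z_\lambda\subseteq(\overline Z_1)_{A_\lambda}$. As $Z$ misses $\overline Z_1\setminus Z_1$, so does $Z_\lambda$ for large $\lambda$. Then $Z_\lambda\to X_\lambda$ is proper and dominant, hence surjective.
\end{proof}

Note that $X\to X_0$ is affine and preserves geometric stabilizers.

\begin{lemma}\label{L:gerbes}
Let $X_0$ be of finite type over $\Z$, let $P$ be perfect on $X_0$, and let $d\in\Z$. Let $\Sigma$ be the set of points $x$ such that $\HH^i(\G_x,P\otimes F)=0$ for all $i>d$ and all quasi-coherent $F$ on $\G_x$. There is an integer $d'$ with the following property. If $\alpha\colon X\to X_0$ is affine with image in $\Sigma$, then $\HH^i(X,P\otimes F)=0$ for all $i>d'$ and all quasi-coherent $F$ on $X$.
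\end{lemma}
\begin{proof}
Fix a smooth cover $U\to X_0$ by an affine scheme and let $c=\dim U$. Put $d_e=d+(e+1)(c+1)$ and $\mathcal{A}=\alpha_*\Orb_X$. Let $F$ be a quasi-coherent $\mathcal{A}$-module supported on a closed substack $Z$ with $\dim(Z\times_{X_0}U)\leq e$. We show by induction on $e\geq-1$ that $\RG(X_0,P\otimes F)\in\D^{\leq d_e}$. The lemma follows with $d'=d_c$.

The case $e=-1$ is trivial. By passing to filtered colimits and finite filtrations, we may assume that $Z$ is integral and that $F$ is an $\Orb_Z$-module. Let $j\colon\G_\eta\to Z$ be the generic gerbe. It is a flat monomorphism, and $\G_\eta\times_{X_0}U$ is a noetherian scheme of dimension at most $c$. So the cone $C$ of $F\to Rj_*j^*F$ lies in degrees $[-1,c]$, and $j^*C=0$. Each cohomology sheaf of $C$ is thus a filtered union of $\mathcal{A}$-submodules supported on proper closed subsets of $Z$. By induction, $\RG(P\otimes C)\in\D^{\leq d_{e-1}+c}$.

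If $\eta\notin\Sigma$, then $X\times_{X_0}\G_\eta$ is empty and $j^*F=0$. In either case, $\RG(P\otimes Rj_*j^*F)\in\D^{\leq d}$. The claim follows from the long exact sequence.
\end{proof}

\begin{proposition}\label{P:fibers}
Let $X$ be of finite type over a ring $A$ and let $P$ be perfect on $X$. The following are equivalent.
\begin{enumerate}
\item $P$ is compact.
\item For every $A$-algebra $A'$ and every $A'$-pseudo-coherent $M$ on $X_{A'}$, the complex $\RG(X_{A'},P\otimes M)$ is bounded above.
\item There is a $d$ such that $\HH^i(X_k,P\otimes F)=0$ for all $i>d$, all fields $k$ over $A$, and all coherent $F$ on $X_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{L:safe} gives (i)$\Rightarrow$(ii).

Suppose that (iii) fails. Choose fields $k_n$ and coherent sheaves $F_n$ on $X_{k_n}$ such that $P\otimes F_n$ has cohomology in some degree $\geq2n$. Let $A'=\prod_nk_n$. Each $\Spec k_n$ is open and closed in $\Spec A'$, so the extension by zero of $F_n$ is $A'$-pseudo-coherent. Hence so is $M=\bigoplus_nF_n[n]$. But $\RG(P\otimes M)$ has each $\RG(P\otimes F_n)[n]$ as a summand, so (ii) fails.

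Finally, assume (iii), which then holds for all quasi-coherent $F$. Take $X_0$ as in Lemma \ref{L:approx} and $c$ as in the proof of Lemma \ref{L:gerbes}. A geometric point $x\colon\Spec k\to X$ gives an immersion $u\colon BG_x\to X_k$, and $R^qu_*=0$ for $q>c$. For every quasi-coherent $V$ on $BG_x$ we get
\[
\RG(BG_x,P\otimes V)\simeq\RG(X_k,P\otimes Ru_*V)\in\D^{\leq d+c}.
\]
Now $BG_x$ is obtained from the corresponding residual gerbe of $X_0$ by a field extension. So Lemma \ref{L:gerbes} applies to $X\to X_0$, and $P$ is compact by \cite[Lemma 4.1(iii)]{HL}.
\end{proof}

\section{Cohomological properness}\label{S:core}
A stack of finite type over a noetherian ring is \emph{cohomologically proper} if all cohomology modules of its coherent sheaves are finite. We do not assume finite cohomological dimension.

\begin{lemma}\label{L:hilbert}
If $X_0$ is cohomologically proper over $A_0$ and $A_1$ is a finitely generated $A_0$-algebra, then $(X_0)_{A_1}$ is cohomologically proper over $A_1$.
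\end{lemma}
\begin{proof}
It suffices to treat $A_1=A_0[t]$. View a coherent sheaf $F$ as an $\Orb_{X_0}[t]$-module, generated by a coherent $\Orb_{X_0}$-submodule $F_0$. Put $F_n=\sum_{j\leq n}t^jF_0$. The maps $t\colon F_n/F_{n-1}\to F_{n+1}/F_n$ are surjective, and so are bijective for $n\gg0$. Thus $\bigoplus_n\HH^i(F_n/F_{n-1})$ is a finite graded $A_0[t]$-module. The images of the $\HH^i(F_n)$ exhaust $\HH^i(F)$, and the associated graded module is a subquotient of this finite module. So $\HH^i(F)$ is finite.
\end{proof}

The next theorem uses the approximation of truncations from the proof of \cite[Theorem 5.3]{HL}. Its hypothesis, however, concerns only fibers.

\begin{theorem}\label{T:core}
Let $X_0$ be cohomologically proper over a noetherian ring $A_0$, and let $P$ be perfect on $X_0$. Let $A$ be an $A_0$-algebra, let $X\subseteq(X_0)_A$ be a closed substack, and let $M\in\Dqc(X)$ be $A$-pseudo-coherent. Assume that there is a $d$ such that
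\begin{equation}\label{eq:fiber}
\HH^i(X_k,P\otimes F)=0\quad\text{for }i>d
\end{equation}
whenever $k$ is a field over $A$ and $F$ is a coherent sheaf on $X_k$ whose support maps into $\Supp M$. Then $\RG(X,P\otimes M)$ is pseudo-coherent over $A$.
\end{theorem}
\begin{proof}
We may assume that $M\in\Dqc^{\leq0}(X)$. Let $\widetilde X$ be the derived base change of $X_0$ to $A$. Replace $M$ by its pushforward to $\widetilde X$, which is pseudo-coherent \cite[Examples 3.7 and 3.8, Proposition 3.10]{HL}. Let $A_\lambda$ run over the finitely generated $A_0$-subalgebras of $A$, and let $X_\lambda$ be the derived base change of $X_0$ to $A_\lambda$. It is noetherian, and its classical truncation is cohomologically proper by Lemma \ref{L:hilbert}. By a sheaf on a derived stack we mean a quasi-coherent sheaf on its classical truncation.

Fix $n\geq0$. By \cite[Theorem B.16, Example B.14]{HL}, there are an index $\lambda$ and a complex $M_\lambda$ on $X_\lambda$, with coherent cohomology concentrated in degrees $[-n,0]$, such that
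\[
\tau^{\geq-n}M\simeq\tau^{\geq-n}M',\qquad\text{where }M'=M_\lambda\otimes_{A_\lambda}A.
\]
Let $Z=\Supp M_\lambda$, a closed subset. Testing on field-valued points shows that its preimage in $\widetilde X$ is $\Supp\tau^{\geq-n}M$.

\emph{Step 1.} Let $\q$ be a prime of $A$ and let $\p=\q\cap A_\lambda$. We claim that
\begin{equation}\label{eq:local}
\HH^i(X_\lambda,P\otimes F)_\p=0\quad\text{for }i>d
\end{equation}
for every sheaf $F$ supported on $Z$. We may assume that $F$ is coherent. Write $\p=(a_1,\dots,a_m)$. We prove \eqref{eq:local} for those $F$ killed by powers of $a_1,\dots,a_j$, by descending induction on $j$.

For $j=m$, a filtration reduces us to the case $\p F=0$. It is then enough to check the vanishing after the field extension $\kappa(\p)\subseteq k=\kappa(\q)$. The support of the coherent sheaf $F_k$ on $(X_0)_k$ maps into $\Supp M$. So $F_k$ is a finite extension of coherent sheaves on $X_k$ with the same property, and \eqref{eq:fiber} applies.

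For $j<m$, put $a=a_{j+1}$. The claim holds for the $a$-power torsion of $F$, so we may assume that $a$ is injective on $F$. For $i>d$ we then have
\[
\HH^i(P\otimes F)_\p/a\HH^i(P\otimes F)_\p\subseteq\HH^i(P\otimes F/aF)_\p=0.
\]
Since $\HH^i(P\otimes F)$ is a finite $A_\lambda$-module, Nakayama's lemma gives \eqref{eq:local}.

\emph{Step 2.} Call a sheaf $F$ on $\widetilde X$ or on $X_\lambda$ \emph{small} if $\HH^i(P\otimes F)=0$ for $i>d$. If $C\in\Dqc^{\leq b}$ has small cohomology sheaves, then
\begin{equation}\label{eq:amplitude}
\RG(P\otimes C)\in\D^{\leq b+d}.
\end{equation}
Indeed, $\RG(P\otimes C)$ is the limit of the tower $\RG(P\otimes\tau^{\geq-r}C)$. The terms lie in $\D^{\leq b+d}$, and the tower is eventually constant in each degree.

Every sheaf on $\widetilde X$ supported on $\Supp\tau^{\geq-n}M$ is small. To see this, push it forward to $X_\lambda$; by \eqref{eq:local}, the $A$-modules in question vanish at every prime $\q$. As $n$ was arbitrary, all cohomology sheaves of $M$ and of $M'$ are small. Applying \eqref{eq:amplitude} to $\tau^{<-n}M$ and $\tau^{<-n}M'$ gives
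\begin{equation}\label{eq:compare}
\tau^{\geq d-n}\RG(P\otimes M)\simeq\tau^{\geq d-n}\RG(P\otimes M').
\end{equation}

\emph{Step 3.} For $N\in\D(A_\lambda)$, put $\Phi(N)=\RG(X_\lambda,P\otimes M_\lambda\otimes_{A_\lambda}N)$, and let $K=\Phi(A_\lambda)$. The cohomology modules of $K$ are finite, so $\tau^{\leq d}K$ is pseudo-coherent. There are natural maps
\[
\theta_N\colon(\tau^{\leq d}K)\otimes_{A_\lambda}N\to\Phi(N).
\]
We claim that $\theta_A$ is an equivalence.

Let $\q$ and $\p$ be as in Step 1 and let $R=(A_\lambda)_\p$. By \eqref{eq:local} and \eqref{eq:amplitude}, $\Phi$ sends $\D^{\leq b}(R)$ to $\D^{\leq b+d}$. If $N$ is a free $R$-module, then it is flat over $A_\lambda$, so $\Phi(N)\simeq K\otimes_{A_\lambda}N$. In particular, $K_\p\in\D^{\leq d}$, and $\theta_N$ is an equivalence. The same therefore holds for bounded complexes of free $R$-modules. Both sides of $\theta$ send $\D^{\leq b}(R)$ to $\D^{\leq b+d}$, so truncating a free resolution shows that $\theta_N$ is an equivalence for every $R$-module $N$. This applies to $N=A_\q$.

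Moreover, $\Phi(A)_\q\simeq\Phi(A_\q)$. Indeed, in a given degree \eqref{eq:amplitude} lets us replace $M'$ by a bounded truncation, for which cohomology commutes with localization. So $\theta_A$ is an equivalence at every $\q$, which proves the claim.

Thus $\RG(P\otimes M')=\Phi(A)$ is pseudo-coherent. By \eqref{eq:compare}, $\RG(P\otimes M)$ is $(d-n)$-pseudo-coherent. This holds for all $n$.
\end{proof}

\begin{corollary}\label{C:fundamental}
Let $W$ be a fundamental stack that is of finite type and universally closed over a ring $A$. Let $M\in\Dqc(W)$ be $A$-pseudo-coherent. If every point of positive characteristic in $\Supp M$ has linearly reductive stabilizer, then $\RG(W,M)$ is pseudo-coherent.
\end{corollary}
\begin{proof}
Write $W=[\Spec B/G]$ with $G=\GL_n$. The adequate moduli space $W\to\Spec B^G$ is surjective. Hence $\Spec B^G$ is universally closed over $A$, that is, $B^G$ is integral over $A$.

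Choose a finitely generated $G$-stable subring $B_0\subseteq B$ that generates $B$ over $A$. The ring $B_0^G$ is finitely generated \cite[Theorem 6.3.3]{Alp14}. Choose a map $A_0=\Z[t_1,\dots,t_m]\to A$ whose image contains the coefficients of monic equations for generators of $B_0^G$. Let $B_1$ be the image of $B_0[t_1,\dots,t_m]\to B$. Every element of $B_1^G$ has a power that lifts to $B_0^G[t_1,\dots,t_m]$, since $G$ is geometrically reductive. So $B_1^G$ is integral over $A_0$. It is also finitely generated, and so it is finite over $A_0$.

By a theorem of van der Kallen \cite[Theorem 10.5]{vdK} (see \cite[Example 2.7]{AHL}), each $\HH^i(G,F)$ is a finite $B_1^G$-module when $F$ is a finite equivariant $B_1$-module. Thus $W_0=[\Spec B_1/G]$ is cohomologically proper over $A_0$, and $W$ is closed in $(W_0)_A$.

It remains to check \eqref{eq:fiber} for $P=\Orb$. If $k$ has characteristic zero, then $W_k$ has cohomological dimension zero. Otherwise, the schematic support of $F$ is affine over $W_0$, and it maps to points whose residual gerbes have cohomological dimension zero. Lemma \ref{L:gerbes} gives a bound that is independent of $k$ and $F$.
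\end{proof}

\section{Products}\label{S:products}
Let $X$ be a qcqs derived algebraic stack over a ring $A$ and let $M\in\Dqc(X)$. For an $A$-module $N$, put
\[
\Phi_M(N)=\RG(X,M\otimes_AN).
\]
We use the following criterion \cite[Tag 0CYB]{Stacks}. If $K\in\D(A)$ is pseudo-coherent, then $K\otimes_A-$ preserves products of $A$-modules. Conversely, if $K$ is bounded above and $K\otimes_AA^I\to K^I$ is an equivalence for every set $I$, then $K$ is pseudo-coherent. Together with Lemma \ref{L:safe}, this gives the next lemma.

\begin{lemma}\label{L:criterion}
If $M$ is safe and bounded above and $\Phi_M$ preserves products, then $\RG(X,M)$ is pseudo-coherent.\qed
\end{lemma}

A commutative algebra object $\B$ is \emph{descendable} if the thick tensor ideal that it generates contains the unit. This is stable under pullback. It implies that $E\simeq\Tot(E\otimes\B^{\otimes\bullet+1})$ for every $E$ \cite[Proposition 3.20]{Mat}. The same formula holds in $\Dqc(X)$ if $\B$ is only descendable smooth-locally, because a cone that is a limit on each chart is a limit.

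\begin{lemma}\label{L:descent}
Let $h\colon W\to X$ be qcqs and representable, and assume that $\B=Rh_*\Orb_W$ is smooth-locally descendable. Put $M_n=Lh^*(M\otimes\B^{\otimes n})$. If $M_n$ is safe and $\RG(W,M_n)$ is pseudo-coherent for all $n\geq0$, then $\Phi_M$ preserves products.
\end{lemma}
\begin{proof}
We have $\Phi_M(N)\simeq\Tot\RG(X,M\otimes\B^{\otimes\bullet+1}\otimes_AN)$. By the projection formula and Lemma \ref{L:safe}\ref{L:safe:proj}, the $n$th term is $\RG(W,M_n)\otimes_AN$. Each term preserves products in $N$, and hence so does the limit.
\end{proof}

\begin{proposition}\label{P:proper}
If $X$ is a proper algebraic stack over $A$ and $M$ is $A$-pseudo-coherent, then $\Phi_M$ preserves products.
\end{proposition}
\begin{proof}
Take $X_0$ and a proper surjection $h_0\colon Z_0\to X_0$ from a projective $A_0$-scheme, as in Lemma \ref{L:approx}. The complex $Rh_{0,*}\Orb$ is bounded with coherent cohomology. The derived pushforward of $\Orb$ along a proper surjection of noetherian schemes is descendable \cite[Proposition 11.25]{BS}. An algebra that maps to a descendable algebra is descendable, so Chow's lemma extends this to proper algebraic spaces. Hence $Rh_{0,*}\Orb$ is smooth-locally descendable.

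Let $h\colon\widetilde Z\to\widetilde X$ be the derived base change of $h_0$ to $A$. Then $\B=Rh_*\Orb$ is pseudo-coherent and smooth-locally descendable. Replace $M$ by its pushforward to $\widetilde X$. This is pseudo-coherent and has the same functor $\Phi_M$. The complexes $M_n$ are now pseudo-coherent on the derived scheme $\widetilde Z$. They are safe because $\widetilde Z$ is a qcqs derived scheme, and $\RG(\widetilde Z,M_n)$ is pseudo-coherent by \cite[Theorem 5.3(ii)]{HL}. Apply Lemma \ref{L:descent}.
\end{proof}

\section{Covers}\label{S:covers}
Fix a ring $A$ and a prime $\q$. To \emph{localize} will mean to replace $(A,\q)$ by an affine \'etale neighborhood with the same residue field. This does not change fibers over $\q$.

\begin{lemma}\label{L:split}
Let $X$ be adequately affine over $A$, let $x$ be a closed point of $X_{\kappa(\q)}$, and let $U\subseteq X$ be an open neighborhood of $x$.
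\begin{enumerate}
\item There is a $c\in\Gamma(X,\Orb_X)$ whose non-vanishing locus $X_c$ satisfies $x\in X_c\subseteq U$.
\item If $X$ is universally closed over $A$, then after localizing there is an open and closed $X'\subseteq X$ with $x\in X'\subseteq U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adequate moduli space $\pi\colon X\to\Spec\Gamma(X,\Orb_X)$ is surjective and closed, and each of its fibers has a unique closed point \cite[\S5.3]{Alp14}. So the closed set $\pi(X\setminus U)$ does not contain $\pi(x)$, which gives (i).

In (ii), $c$ is a root of a monic polynomial $\phi\in A[t]$. After localizing, $\phi=\phi_1\phi_2$, where $\phi_1$ and $\phi_2$ generate the unit ideal, $\phi_1$ is a power of $t$ modulo $\q$, and $\phi_2(0)$ is a unit. The locus $\phi_2(c)=0$ is open and closed and contains $x$, and $c$ is invertible on it.
\end{proof}

Let $X$ be of finite type and universally closed over $A$. We say that $X$ is \emph{local with center $x$} if $x$ is the only closed point of $X_{\kappa(\q)}$. In that case,
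\begin{equation}\label{eq:shrink}
\text{every open neighborhood of $x$ contains $X_{A[1/a]}$ for some $a\notin\q$.}
\end{equation}
If $X$ is adequately affine, then Lemma \ref{L:split} separates the closed points of the noetherian stack $X_{\kappa(\q)}$ by open and closed subsets. So there are finitely many of them, and after localizing $X$ is a finite disjoint union of local stacks.

We will use the following local structure theorem \cite[Theorems 1.4--1.6]{AHHR}. Let $X$ be quasi-separated with affine stabilizers, and let $W_x\to\G_x$ be representable and syntomic (resp.\ \'etale), with $W_x$ linearly fundamental. Then $W_x\to\G_x$ is the restriction of a syntomic (resp.\ \'etale) morphism $h\colon W\to X$ with $W$ fundamental. If $x$ has positive characteristic, then $W$ can be taken to be linearly fundamental. If $X$ has affine diagonal, then a further refinement makes $h$ affine. This refinement is affine over the previous $W$, so it remains linearly fundamental if $W$ was.

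An \'etale gerbe is \emph{tame} if its relative stabilizers have order prime to the residue characteristic.

\begin{proposition}\label{P:covers}
Let $X$ be adequately affine with affine stabilizers, and local with center $x$. Assume one of the following.
\begin{enumerate}
\item $X$ has affine diagonal and $x$ is not poor.
\item The stabilizer of $x$ is linearly reductive.
\end{enumerate}
After localizing, there is a morphism $h\colon W\to X$, with $W$ fundamental, that is finite locally free and surjective in case {\normalfont(i)} and a tame \'etale gerbe in case {\normalfont(ii)}. Moreover, every point of $W$ of positive characteristic is poor or has linearly reductive stabilizer. If $x$ has positive characteristic, then $W$ has no poor points.
\end{proposition}
\begin{proof}
The gerbe $\G_x$ is adequately affine, so in characteristic zero its stabilizer is linearly reductive. In that case, and in case (ii), let $W_x=\G_x$. It is linearly fundamental \cite[\S2]{AHR}. In the remaining case, choose a finite extension $k/\kappa(x)$ over which $\G_x$ becomes $BG$ and such that $G$ contains a torus $T$ with $G/T$ finite. Let $W_x=B_kT$. Since $G\to G/T$ is smooth and $G$ is a local complete intersection, $W_x\to\G_x$ is finite and syntomic. Let $h\colon W\to X$ be given by the local structure theorem, with $h$ affine in case (i). Let $w$ be the point of $W_x$.

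We first arrange the conditions on stabilizers. They will persist when we localize or pass to open substacks. If $x$ has positive characteristic, then $W$ is linearly fundamental and so has cohomological dimension zero. By \cite[Theorem C]{HR}, its stabilizers at points of positive characteristic are linearly reductive. In particular, their finite \'etale subgroups have order prime to the characteristic.

Suppose that $x$ has characteristic zero. By Lemma \ref{L:approx}, the stabilizers of $W$ occur among the fibers of a finite type group algebraic space over a scheme of finite type over $\Z$. The locus of non-smooth fibers is constructible and has no point of characteristic zero. Also, the fibers have a bounded number of geometric components. So after inverting a non-zero integer in $A$, every stabilizer is smooth and has a component group of order prime to the characteristic. If such a group contains no $\Ga$, then its identity component is a torus, and it is linearly reductive. In case (ii) we also invert the orders of the relative stabilizers of $h$, which are bounded.

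In case (i), let $\overline W$ be the normalization of $X$ in $W$. Normalization commutes with smooth base change. So Zariski's Main Theorem \cite[Tag 03GW]{Stacks} gives an open $U\subseteq\overline W$ over which $W\to\overline W$ is an isomorphism, and whose preimage is the quasi-finite locus of $h$. This locus contains $w$. The stack $\overline W$ is integral over $X$, so it is adequately affine and universally closed over $A$. The point $w$ is closed in $\overline W_{\kappa(\q)}$, because $W_x$ is finite over $\G_x$.

By Lemma \ref{L:split}, after localizing there is an open and closed $W'\subseteq\overline W$ with $w\in W'\subseteq U$. It is open and closed in $W$, so it is fundamental. It is integral, flat, and finitely presented over $X$, so it is finite locally free. By \eqref{eq:shrink}, it surjects onto $X$ after localizing. Replace $W$ by $W'$.

In case (ii), factor the \'etale morphism $h$ as an \'etale gerbe $W\to V$ followed by a representable, finitely presented, \'etale morphism $V\to X$. The latter has a section over $\G_x$. Let $A^h$ be the henselization of $A$ at $\q$. The ring $\Gamma(X_{A^h},\Orb)$ is local and integral over $A^h$, so it is henselian. By \cite[\S3]{AHR}, the pair $(X_{A^h},\G_x)$ is then henselian, and sections over $\G_x$ of representable \'etale morphisms extend to $X_{A^h}$.

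After localizing, we thus have a section $X\to V$ through the image of $w$, and it is an open immersion. The open substack $W'=W\times_VX$ of $W$ is an \'etale gerbe over $X$. So it is universally closed over $A$, and local with center $w$. By Lemma \ref{L:split}(i) and \eqref{eq:shrink}, after localizing $W'=W_c$ for some $c\in\Gamma(W,\Orb_W)$. Hence $W'$ is fundamental, and we replace $W$ by $W'$.
\end{proof}

\begin{lemma}\label{L:tame-gerbe}
If $h\colon W\to X$ is a qcqs tame \'etale gerbe, then $Lh^*$ is fully faithful.
\end{lemma}
\begin{proof}
This is smooth-local on $X$. So let $X=\Spec R$ and $W=BH$, where $H$ is a finitely presented \'etale group algebraic space. We must show that $N\simeq\RG(BH,\Orb\otimes_RN)$ for all $N\in\D(R)$. Tameness is a constructible condition, so we may descend $H$ and assume that $R$ is of finite type over $\Z$.

By Lemma \ref{L:gerbes}, $BH$ has finite cohomological dimension, so $\Orb_{BH}$ is safe. By Lemma \ref{L:safe}\ref{L:safe:proj}, it suffices to show that the cone $C$ of $R\to\RG(BH,\Orb)$ is zero. The same lemma and Maschke's theorem give $C\otimes_R\kappa(\p)=0$ for all primes $\p$. Since $R$ is noetherian, $C=0$.
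\end{proof}

\section{Assembling}\label{S:proofs}
The following is our most general finiteness statement for adequately proper morphisms.

\begin{theorem}\label{T:safe}
Let $f\colon X\to Y$ be an adequately proper morphism between algebraic stacks locally of finite type over $S$. If $M$ is $Y$-safe and $S$-pseudo-coherent, then $Rf_*M$ is $S$-pseudo-coherent.
\end{theorem}
\begin{proof}
By Lemma \ref{L:relative}, the statement is smooth-local on $Y$ and stable under composition. So we may assume that $f$ is elementary and that $Y$ and $S$ are affine. Embed $Y$ as a closed subscheme of an affine space $\Spec A$ over $S$. Then $X\to\Spec A$ is elementary, and $M$ is safe and $A$-pseudo-coherent. We must show that $K=\RG(X,M)$ is pseudo-coherent over $A$. If $X$ is proper, this follows from Proposition \ref{P:proper} and Lemma \ref{L:criterion}.

Otherwise, $X$ is adequately affine and universally closed. By Lemma \ref{L:safe}, $K$ is bounded above and commutes with \'etale base change. Fix $t\in\Z$ and a prime $\q$. It suffices to show that $K$ is $t$-pseudo-coherent after localizing. We may therefore assume that $X$ is local with center $x$.

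Suppose first that $x\notin\Supp M$. By \eqref{eq:shrink}, for each $n$ there is an $a_n\notin\q$ such that $M\otimes_AA[1/a_n]\in\Dqc^{\leq-n}(X)$. Apply Lemma \ref{L:safe}\ref{L:safe:bound} in the finitely many degrees $i\geq t$ where $\HH^i(K)\neq0$. It gives $K[1/a_n]\in\D^{<t}$ for $n\gg0$, and such a complex is $t$-pseudo-coherent.

Now suppose that $x\in\Supp M$. Then $x$ is not poor, by Lemma \ref{L:poor}. If $X$ is cohomologically affine, then so is $\G_x$, and the stabilizer of $x$ is linearly reductive. So Proposition \ref{P:covers} applies to both types (b) and (c), and provides $h\colon W\to X$. The stack $W$ is of finite type and universally closed over $A$. Since $h$ has finite relative stabilizers, it sends poor points to poor points. By Lemma \ref{L:poor}, the points of positive characteristic in $h^{-1}(\Supp M)$ therefore have linearly reductive stabilizers. Corollary \ref{C:fundamental} now shows that $\RG(W,M')$ is pseudo-coherent for every $A$-pseudo-coherent $M'$ supported in $h^{-1}(\Supp M)$.

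If $h$ is a tame \'etale gerbe, then $K\simeq\RG(W,Lh^*M)$ by Lemma \ref{L:tame-gerbe}, and we are done. If $h$ is finite locally free and surjective, then $\B=h_*\Orb_W$ is a vector bundle. The map $\Orb_X\to\B$ splits locally, so $\B$ is smooth-locally descendable. The complexes $Lh^*(M\otimes\B^{\otimes n})$ are safe, $A$-pseudo-coherent, and supported in $h^{-1}(\Supp M)$. Lemmas \ref{L:descent} and \ref{L:criterion} show that $K$ is pseudo-coherent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $P$ is $Y$-compact and $M$ is $S$-pseudo-coherent, then $P\otimes M$ is $S$-pseudo-coherent and $Y$-safe (Example \ref{E:compact-safe}). So (i) follows from Theorem \ref{T:safe}. For (ii), pseudo-coherent complexes over a ring are bounded above. Hence Proposition \ref{P:fibers} applies over each smooth affine chart of $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:perfect}]
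We may assume that $Y$ is affine. Use Theorem \ref{T:main} with $S=Y$, and then \cite[Lemma 6.3(iii)]{HL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gms}]
The result is known for $g$ \cite[Theorem 1.1]{HL}, so consider $\pi$. Good moduli spaces are universally closed \cite[Theorem 4.16]{Alp13}, so $\pi$ is elementary. By Theorem \ref{T:main}, it suffices to show that $\Orb_X$ is compact when the target of $\pi$ is an affine scheme $\Spec A$.

Let $\q$ be a prime of positive residue characteristic. By Proposition \ref{P:covers}(ii), each stabilizer of $X$ over $\q$ is a quotient of a linearly reductive group, and so is linearly reductive. In characteristic zero, the cohomological dimension of an affine algebraic group is at most its dimension. The dimensions of the stabilizers are bounded. So Lemmas \ref{L:approx} and \ref{L:gerbes} show that $X$ has finite cohomological dimension, which means that $\Orb_X$ is compact.
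\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wild}]
Let $K=\RG(X,M)$. Assume (ii). Taking $A'=A^I$ and using Proposition \ref{P:proper}, we get $K\otimes_AA^I\simeq\Phi_M(A^I)\simeq K^I$. So $K$ is pseudo-coherent, and (i) follows by base change.

Assume (i). Then $K$ is pseudo-coherent, and so is bounded above. For an $A$-module $N$, let $C(N)$ be the cone of $K\otimes_AN\to\Phi_M(N)$. We show that $C(N)=0$. After adding a summand to $N$, we may assume that it has a free summand of infinite rank. Let $A'=A\oplus N$ be the trivial square-zero extension. Then $C(A')\simeq C(N)$ is pseudo-coherent over $A'$. Multiplication on $A'$ by an element of $N$ factors $A$-linearly through $A$, and $C(A)=0$. So $N$ kills the cohomology of $C(A')$.

If $C(A')\neq0$, then its top cohomology $H$ is a non-zero finitely presented $A'$-module killed by $N$. Choose a field $k$ over $A$ for which the classical base change $H_k$ is non-zero. Then $H_k\cong k^r$ is finitely presented over $k\oplus N_k$, with $r\geq1$. This forces $N_k$ to be finite-dimensional, a contradiction.
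\end{proof}

\begin{proof}[Proof of Theorem \ref{T:model}]
The complex $P$ is perfect. As in the proof of Lemma \ref{L:approx}, it descends to the schematic image of $X$ in $(X_0)_{A_\lambda}$, for some finitely generated $A_0$-subalgebra $A_\lambda\subseteq A$. This image is cohomologically proper over $A_\lambda$ by Lemma \ref{L:hilbert}. Proposition \ref{P:fibers} gives \eqref{eq:fiber}, so Theorem \ref{T:core} applies.
\end{proof}

We end by showing that affine stabilizers are needed in Theorem \ref{T:gms} and in type (c).

\begin{example}\label{E:tate}
Let $R=\mathbf{C}[[t]]$, with fraction field $L$. Let $G$ be the smooth locus of the Weierstrass cubic $y^2=x^3+x^2+t$ over $R$. This is a smooth separated group scheme. Its generic fiber is an elliptic curve $E$, and $G_{R/t^n}\cong\Gm$ for all $n\geq 1$ by the rigidity of tori. Put $X=BG$.

Let $V$ be a coherent representation of $G$. As $E$ acts trivially on $V_L$, a vector is invariant if and only if it is invariant modulo every $t^n$. So $V^G=\varprojlim_n(V/t^nV)^{\Gm}$, which is right exact in $V$. Hence $X\to\Spec R$ is a good moduli space.

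Since $\RG(B\Gm,\Orb)=\mathbf{C}$, the element $t$ acts invertibly on the cone of $R\to\RG(X,\Orb_X)$. By the computation of $\HH^*(BE,\Orb)$ in \cite[\S1]{HR}, it follows that $\HH^1(X,\Orb_X)=0$ and $\HH^2(X,\Orb_X)\cong L$. So $\RG(X,\Orb_X)$ is not pseudo-coherent.

A compact twist does not help. Let $P$ be the cone of a non-zero map $\Orb_X[-2]\to\Orb_X$. On the generic fiber, $P$ is the pushforward of $\Orb$ along $\Spec L\to BE$, so it is compact there. The special fiber has cohomological dimension zero. By Proposition \ref{P:fibers}, $P$ is compact. But $\HH^2(X,P)\cong L/R$ is not finitely generated.
\end{example}

\begin{thebibliography}{AHHR}
\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).
\bibitem[Alp14]{Alp14} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014).
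\bibitem[AHHR]{AHHR} J.~Alper, D.~Halpern-Leistner, J.~Hall, and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, arXiv:2205.08623.
\bibitem[AHL]{AHL} J.~Alper, J.~Hall, and D.~B.~Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.
\bibitem[AHR]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.
\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).
\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013).
\bibitem[Hal]{Hall} J.~Hall, \emph{Cohomology and base change for algebraic stacks}, Math. Z. \textbf{278} (2014).
\bibitem[HL]{HL} J.~Hall and O.~Li, \emph{Finiteness theorems for pseudo-coherent complexes on algebraic stacks}, arXiv:2609.24420.
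\bibitem[HLP]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. \textbf{159} (2023).
\bibitem[HNR]{HNR} J.~Hall, A.~Neeman, and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019).
\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015).
\bibitem[Ill]{Ill} L.~Illusie, \emph{Conditions de finitude relatives}, SGA6, Expos\'e III, Lecture Notes in Math. \textbf{225}, Springer, 1971.
\bibitem[Kie]{Kie} R.~Kiehl, \emph{Ein ``Descente''-Lemma und Grothendiecks Projektionssatz f\"ur nichtnoethersche Schemata}, Math. Ann. \textbf{198} (1972).
\bibitem[Mat]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).
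\bibitem[Ols]{Ols} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005).
\bibitem[Ryd15]{Ryd15} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015).
\bibitem[Ryd23]{Ryd23} D.~Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.
\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem[Ste]{Ste} G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, arXiv:2509.14231.
\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Good Grosshans filtration in a family}, in Autour des sch\'emas en groupes, Vol.~III, Panor. Synth\`eses \textbf{47}, Soc. Math. France, 2015.
\end{thebibliography}
\end{document}
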